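# Instability of nearly Kähler 6-manifolds: a short proof on the cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a complete strict nearly Kähler 6-manifold has Einstein coindex at least $b_2+b_3$, and is therefore unstable if either Betti number is nonzero. We pull a harmonic form back to the metric cone and contract it with a parallel form. One computation, valid in every dimension and degree, shows that the result is a destabilizing tensor. The dimension count $49-14=35$ shows that it is nonzero.

## 1. Introduction

Let $(M,g)$ be a closed connected Einstein manifold. We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For a 2-tensor $T$, not necessarily symmetric, put
$$(\mathring RT)(X,Y)=\sum_i T\big(e_i,R(e_i,X)Y\big),$$
where $(e_i)$ is an orthonormal frame. A *TT-tensor* is a symmetric, trace-free, divergence-free 2-tensor. The *coindex* of $g$ is the largest dimension of a space of TT-tensors on which
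$$\mathscr Q(h)=-\int_M\langle\nabla^*\nabla h-2\mathring Rh,\,h\rangle$$
is positive definite. The metric is *linearly unstable* if its coindex is positive.

**Theorem 1.** *Let $(M,J,g)$ be a complete strict nearly Kähler 6-manifold, scaled so that $\mathrm{Ric}=5g$. On TT-tensors, the eigenspaces of $\nabla^*\nabla-2\mathring R$ for $-4$ and $-6$ have dimensions at least $b_2(M)$ and $b_3(M)$ respectively. Hence the coindex of $g$ is at least $b_2(M)+b_3(M)$.*

*If $b_2(M)$ or $b_3(M)$ is nonzero, then $g$ is linearly unstable for the Einstein–Hilbert action on metrics of constant scalar curvature and fixed volume. It is also linearly unstable for Perelman's $\nu$-entropy, and dynamically unstable for the Ricci flow.*

### Previous proofs

The theorem is due to C. Wang and M. Y.-K. Wang [WW] and to Semmelmann, Wang and Wang [SWW1]. See [SS, §8.1] for a recent survey.

The known proofs start from Verbitsky's theorem on the types of harmonic forms on nearly Kähler manifolds [Ve], reproved in [Fo]. They then treat 2-forms and 3-forms separately, using the $\mathrm{SU}(3)$-decompositions of $\Lambda^2$, $\Lambda^3$ and $S^2$. The proof in [WW] is a long computation with Gray's curvature identities. The shortest route known to me uses the Laplacian of the canonical Hermitian connection instead (see [SWW1] and [Sc, §3]). It relies on the formulas of Moroianu and Semmelmann [MS], which compare that operator with the Hodge and Lichnerowicz Laplacians on each of four $\mathrm{SU}(3)$-summands.

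### What is new

Our proof does not use Verbitsky's theorem, type decompositions, Gray's curvature identities, the Hermitian connection or the comparison formulas. It treats $b_2$ and $b_3$ by the same argument. It rests on the following general statement, which I have not found in the literature.

**Theorem 2.** *Let $(M^n,g)$ be closed and oriented, with $\mathrm{Ric}=(n-1)g$. Let $\Phi$ be a parallel $p$-form on the cone*
$$C=\big((0,\infty)\times M,\ dr^2+r^2g\big),$$
*where $0<p<n-1$. Identify $M$ with $\{r=1\}$. For a harmonic $p$-form $\eta$ on $M$, pulled back to $C$, define*
$$h_\eta(X,Y)=\langle X\lrcorner\,\eta,\ Y\lrcorner\,\Phi\rangle,\qquad X,Y\in TM.$$

*(a) The tensor $h_\eta$ is TT, and $(\nabla^*\nabla-2\mathring R)h_\eta=-p(n-1-p)\,h_\eta$.*

*(b) If $h_\eta=0$, then at each $x\in M$ the form $\eta$ is orthogonal to $\mathfrak{gl}(T_xC)\cdot\Phi$.*

Several of the ideas have precedents. Cao, Hamilton and Ilmanen [CHI] combine a harmonic form with a parallel form to destabilize Kähler–Einstein metrics. Separation of variables for the Lichnerowicz Laplacian on cones is standard [HHS, KS]. Step 3 below is modelled on Karigiannis's observation that homogeneous harmonic 3-forms of order $-3$ on a $\mathrm G_2$ cone lie in $\Lambda^3_{27}$ [Ka, §2]. We do not assume any of these results.

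## 2. Standard formulas

**The cone.** Let $\bar\nabla$ and $R_C$ be the Levi-Civita connection and curvature of $C$, and put $N=\partial_r$. The letters $X,Y,Z$ denote vector fields on $M$, lifted to $C$, while $U,V,W$ denote arbitrary vectors on $C$. We write $(e_i)$ and $(E_a)$ for orthonormal frames of $M$ and $C$. The usual warped product formulas are
$$\bar\nabla_NN=0,\qquad \bar\nabla_NX=\bar\nabla_XN=X/r,\qquad \bar\nabla_XY=\nabla_XY-r\,g(X,Y)N,\tag{1}$$
$$R_C(X,Y)Z=R(X,Y)Z-g(Y,Z)X+g(X,Z)Y.\tag{2}$$
Also, $R_C$ vanishes when any argument is $N$. Thus $C$ is Ricci-flat when $\mathrm{Ric}=(n-1)g$.

**The Lichnerowicz Laplacian.** An endomorphism $A$ of $T_xC$ acts on tensors as a derivation. On forms this action is
$$A\cdot\Phi=-\sum_aE_a^\flat\wedge(AE_a\lrcorner\,\Phi).$$
Identify $U\wedge V$ with the skew endomorphism $W\mapsto\langle U,W\rangle V-\langle V,W\rangle U$. The Lichnerowicz Laplacian of $C$ is
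$$\Delta_L=\bar\nabla^*\bar\nabla+q,\qquad qT=\sum_{a<b}(E_a\wedge E_b)\cdot\big(R_C(E_a,E_b)\cdot T\big).$$
On forms it is the Hodge Laplacian, by the Weitzenböck formula. On 2-tensors it is $\bar\nabla^*\bar\nabla-2\mathring R_C$, because $C$ is Ricci-flat. See [Be, §1.I] or [SWe].

## 3. Proof of Theorem 2

Put $\mu=p(n-1-p)>0$. On all of $C$ define
$$B(U,V)=\langle U\lrcorner\,\eta,\ V\lrcorner\,\Phi\rangle.$$
Then $h=h_\eta$ is the restriction of $B$ to $TM$. Since $N\lrcorner\,\eta=0$, we have $B(N,\cdot)=0$. Since the wedge and interior products are adjoint, every endomorphism $A$ satisfies
$$\sum_aB(E_a,AE_a)=-\langle\eta,\,A\cdot\Phi\rangle.\tag{3}$$
Since $\Phi$ is parallel,
$$R_C(U,V)\cdot\Phi=0.\tag{4}$$

**Step 1: $\Delta_LB=0$.** On $C$, both $\eta$ and $*_C\eta=\pm r^{n-2p}\,dr\wedge *_M\eta$ are closed. So $\eta$ is closed and coclosed on $C$, and $\Delta_L\eta=0$.

It remains to recall why the parallel bundle map $\eta\mapsto B$ commutes with $\Delta_L$. It clearly commutes with $\bar\nabla^*\bar\nabla$. At a point, choose an orthonormal eigenbasis $(A_k)$ of the self-adjoint operator $U\wedge V\mapsto R_C(U,V)$, with eigenvalues $\lambda_k$. Then
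$$qT=\sum_k\lambda_k\,A_k\cdot(A_k\cdot T).$$
If $\lambda_k\neq0$, then $A_k$ lies in the image of this operator, so $A_k\cdot\Phi=0$ by (4). As $A_k$ is skew, it then commutes with $\eta\mapsto B$. Hence so does $q$.

**Step 2: restriction to $M$.** Let $D$ be the metric connection induced by $\bar\nabla$ on the bundle $(T^*C\otimes T^*C)|_M$ over $M$. Along $M$ we have $\sum_i\bar\nabla_{e_i}e_i=\sum_i\nabla_{e_i}e_i-nN$, so
$$\bar\nabla^*\bar\nabla B=D^*DB-\bar\nabla_N\bar\nabla_NB-n\bar\nabla_NB.$$
By (1), $\bar\nabla_N\eta=-(p/r)\eta$, and therefore $\bar\nabla_NB=-(p/r)B$. At $r=1$ the two radial terms add up to $\big(-p(p+1)+np\big)B=\mu B$. Step 1 now reads
$$D^*DB+\mu B=2\mathring R_CB\qquad\text{along }M.\tag{5}$$
From now on we work along $M$.

**Step 3: $B$ is symmetric.** The first Bianchi identity, followed by (3) and (4), gives
$$(\mathring R_CB)(U,V)-(\mathring R_CB)(V,U)=-\sum_aB\big(E_a,R_C(U,V)E_a\big)=\langle\eta,\,R_C(U,V)\cdot\Phi\rangle=0.$$
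So the right side of (5) is symmetric, and the skew part $\beta$ of $B$ satisfies $D^*D\beta+\mu\beta=0$. Pairing with $\beta$ and integrating gives
$$\int_M\big(|D\beta|^2+\mu|\beta|^2\big)=0.$$
Hence $\beta=0$. In particular $h$ is symmetric, and $B(\cdot,N)=B(N,\cdot)=0$.

This already proves (b). If $h=0$, then $B=0$ along $M$, and (3) shows that $\eta$ is orthogonal to every $A\cdot\Phi$.

**Step 4: $h$ is TT.** Because $B$ has no normal components, (1) gives
$$(D_XB)(Y,Z)=(\nabla_Xh)(Y,Z),\qquad (D_XB)(Y,N)=(D_XB)(N,Y)=-h(X,Y).\tag{6}$$
Since $\eta$ is coclosed on $C$ and $\Phi$ is parallel, $\sum_a(\bar\nabla_{E_a}B)(E_a,\cdot)=0$. The radial term in this sum is $-pB(N,\cdot)=0$, so
$$\sum_i(D_{e_i}B)(e_i,\cdot)=0.$$
By (6), the tangential part of this equation is $\operatorname{div}h=0$, and its normal part is $\operatorname{tr}h=0$.

**Step 5: the eigenvalue.** Differentiate (6) at a point where $\nabla e_i=\nabla Y=\nabla Z=0$. Using (1) and (6) again, we get
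$$(D_{e_i}D_{e_i}B)(Y,Z)=(\nabla_{e_i}\nabla_{e_i}h)(Y,Z)-g(e_i,Y)h(e_i,Z)-g(e_i,Z)h(e_i,Y).$$
Summing over $i$ gives
$$(D^*DB)|_{TM}=\nabla^*\nabla h+2h.$$
By (2) and $\operatorname{tr}h=0$,
$$(\mathring R_CB)|_{TM}=\mathring Rh-(\operatorname{tr}h)g+h=\mathring Rh+h.$$
The tangential part of (5) is therefore $\nabla^*\nabla h+\mu h=2\mathring Rh$. This proves (a). ∎

## 4. Proof of Theorem 1

A strict nearly Kähler 6-manifold is Einstein with positive scalar curvature [Gr]. So $M$ is compact by Myers' theorem, and it is oriented by $J$. We use two classical facts. Neither concerns harmonic forms or the Lichnerowicz Laplacian.

**(F1)** *The cone over $M$ carries a parallel 3-form $\varphi$ which, at each point, is the standard $\mathrm G_2$ form $\varphi_0$ in some orthonormal basis* [Bä].

Explicitly, the $\mathrm{SU}(3)$-structure of $M$ satisfies the nearly Kähler structure equations $d\omega=3\Omega^+$ and $d\Omega^-=-2\omega^2$. They say that
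$$\varphi=r^2dr\wedge\omega+r^3\Omega^+\qquad\text{and}\qquad *_C\varphi=\tfrac12r^4\omega^2-r^3dr\wedge\Omega^-$$
are closed. This is equivalent to $\bar\nabla\varphi=0$ [FG]. No assumption on $\pi_1(M)$ is needed.

**(F2)** *The stabilizers of $\varphi_0$ and of $*\varphi_0$ in $\mathrm{GL}(7,\mathbb R)$ both have Lie algebra $\mathfrak g_2$, of dimension 14* [Br, Hi].

Apply Theorem 2 with $n=6$, taking $(\Phi,p)=(\varphi,3)$ and $(\Phi,p)=(*_C\varphi,4)$. In both cases
$$\dim\big(\mathfrak{gl}(7)\cdot\Phi\big)=49-14=35=\dim\Lambda^p\mathbb R^7.$$
So $\mathfrak{gl}(T_xC)\cdot\Phi$ is the whole space of $p$-forms, and $\eta\mapsto h_\eta$ is injective by (b). By (a) and the Hodge theorem:

- $p=3$ gives $b_3$ independent TT-eigentensors with eigenvalue $-3\cdot2=-6$;
- $p=4$ gives $b_4=b_2$ independent TT-eigentensors with eigenvalue $-4\cdot1=-4$.

The operator $\nabla^*\nabla-2\mathring R$ is self-adjoint, so these two spaces are $L^2$-orthogonal. Thus $\mathscr Q$ is positive definite on their sum, and the coindex is at least $b_2+b_3$.

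The remaining assertions follow, exactly as in [WW], from three general results about closed Einstein manifolds of positive scalar curvature.

1. TT-tensors are tangent to the space of constant scalar curvature metrics of fixed volume. On them, the second variation of the Einstein–Hilbert action is $\frac12\mathscr Q$ [Be, Chapter 4].
2. On TT-tensors, the second variation of $\nu$ is a positive multiple of $\mathscr Q$ [CHI, CH]. So if the coindex is positive, $g$ is $\nu$-linearly unstable and is not a local maximum of $\nu$.
3. If $g$ is not a local maximum of $\nu$, then $g$ is dynamically unstable. That is, some nontrivial ancient normalized Ricci flow converges to $g$, modulo diffeomorphisms, as $t\to-\infty$ [Kr, Theorem 1.3]. ∎

## 5. Two further consequences

Theorem 2 also gives the Betti number bounds of Semmelmann, Wang and Wang [SWW2], with no further computation.

**Closed Sasaki–Einstein manifolds of dimension $n\ge5$ have coindex at least $b_2$.** Take $\Phi$ to be the Kähler form of the cone. It is nondegenerate, so $\mathfrak{gl}\cdot\Phi=\Lambda^2$ and $\eta\mapsto h_\eta$ is injective. The eigenvalue is $-2(n-3)$.

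**Closed nearly parallel $\mathrm G_2$-manifolds have coindex at least $b_3$.** Here $n=7$. Take $\Phi$ to be the parallel self-dual Cayley 4-form of the cone [Bä]. The space $\mathfrak{gl}(8)\cdot\Phi$ contains all anti-self-dual 4-forms [Jo, §10.5]. So $h_\eta=0$ forces $\eta=*_C\eta$ along $M$. But $\eta$ and $*_C\eta=\pm\,dr\wedge*_M\eta$ are orthogonal there, so $\eta=0$. We obtain $b_4=b_3$ independent TT-eigentensors with eigenvalue $-8$.
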